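\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\CO{\mathcal{O}}\def\F{\mathbb{F}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}
\def\Aut{\mathrm{Aut}}\def\Out{\mathrm{Out}}\def\End{\mathrm{End}}
\def\Irr{\mathrm{Irr}}\def\Gal{\mathrm{Gal}}\def\inv{\mathrm{inv}}
\def\GL{\mathrm{GL}}\def\Sp{\mathrm{Sp}}\def\SO{\mathrm{SO}}\def\GO{\mathrm{GO}}
\def\bA{\mathbf{A}}\def\bH{\mathbf{H}}\def\bL{\mathbf{L}}\def\bT{\mathbf{T}}\def\bZ{\mathbf{Z}}

\begin{document}
\title{Failure of descent for split principal blocks, and Galois invariants of stable equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$ we construct two principal blocks which are split over $\F_p$ and isomorphic over $\F_{p^2}$, but which over $\F_p$ are not even stably equivalent of Morita type. The two groups have isomorphic rational group algebras. In the positive direction, we show that a stable equivalence of Morita type over $\Z_p$ induces a canonical bijection between the irreducible characters which are not $p$-rational. This bijection preserves $p$-adic fields of values and Schur indices.
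\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime. Kessar and Linckelmann \cite{KL} ask whether an equivalence between two block algebras comes from an equivalence over any smaller coefficient ring containing the block idempotents. They prove this for Rouquier's equivalences for cyclic blocks, and propose that Brou\'e's abelian defect group conjecture holds over every $p$-modular system. They also show that an equivalence defined over a small ring matches the Galois actions on irreducible characters.

The visible obstructions to descent therefore come from the fields of definition of ordinary and modular representations. Our first result concerns the descent question over residue fields. It shows that descent can fail when these obstructions are absent, even if one is allowed to replace the given equivalence by any other Morita, derived or stable equivalence of Morita type.

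\begin{thm}\label{thm:nondescent}
Let $p$ be odd. There are solvable groups $G_1$, $G_2$ of order $8p^9$, with isomorphic normal Sylow $p$-subgroups, for which the following hold.
\begin{enumerate}[\rm (a)]
\item The algebras $\F_pG_1$ and $\F_pG_2$ each consist of a single block, and all their simple modules are absolutely simple.
\item We have $\Q G_1\cong \Q G_2$.
\item If $f$ is even, then $\F_{p^f}G_1\cong \F_{p^f}G_2$.
\item If $f$ is odd, then there is no stable equivalence of Morita type between $\F_{p^f}G_1$ and $\F_{p^f}G_2$. In particular, these algebras are neither Morita equivalent nor derived equivalent.
\end{enumerate}
\end{thm}

The obstruction is the discriminant of a binary quadratic form. It is detected by a maximal torus of the outer automorphism group of the block, which is split for $G_1$ and non-split for $G_2$.

The closest published work known to us concerns the modular isomorphism problem. Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} found non-isomorphic $2$-groups with isomorphic group algebras over $\F_2$. Garc\'ia-Lucas and del R\'io \cite{GR} reduced isomorphism questions for group algebras to finite extensions of the prime field. By Theorem \ref{thm:nondescent}, one cannot always reduce further to the prime field, even when it is a splitting field.

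Our second result shows which part of the character bijection of \cite[Theorem 1.6]{KL} can be recovered directly from a stable equivalence in characteristic zero. Let $K$ be a finite extension of $\Q_p$ with valuation ring $\CO$, and let $I$ be the inertia subgroup of $\Gal(\bar K/K)$. Call an irreducible character \emph{ramified} if it is not fixed by $I$. For $K$ unramified over $\Q_p$, this means that the character is not $p$-rational. For $\chi\in\Irr(\bar KG)$, write $\inv(\chi)\in\Q/\Z$ for the Hasse invariant of the corresponding simple factor of $KG$. Its order is the Schur index of $\chi$ over $K$.

We use the notation for virtual bimodules from \cite{KL}. Let $M$ be a virtual $(A,B)$-bimodule whose terms are finitely generated projective on either side. We say that $M$ is a \emph{virtual stable equivalence} if $M\cdot_BM^\vee-[A]$ and $M^\vee\cdot_AM-[B]$ are integral combinations of projective bimodules. Virtual Morita equivalences given by a virtual bimodule and its dual are examples, and so are stable equivalences of Morita type.

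\begin{thm}\label{thm:ramified}
Let $G$, $H$ be finite groups, and let $b$, $c$ be central idempotents of $\CO G$, $\CO H$. A virtual stable equivalence between $\CO Gb$ and $\CO Hc$ determines a bijection $\chi\mapsto\chi^*$ from the ramified characters in $\Irr(\bar KGb)$ to those in $\Irr(\bar KHc)$. This bijection commutes with $\Gal(\bar K/K)$, and
\[
K(\chi)=K(\chi^*),\qquad \inv(\chi)=\inv(\chi^*).
\]
\end{thm}

\begin{cor}\label{cor:embedded}
Let $H$ be a strongly $p$-embedded subgroup of a finite group $G$. The irreducible characters of $G$ and of $H$ which are not $p$-rational correspond under a bijection which commutes with $\Gal(\bar\Q_p/\Q_p)$ and preserves Schur indices over $\Q_p$.
\end{cor}

Fields of values and Schur indices over $\Q_p$ are the invariants in Turull's refinement of the McKay conjecture \cite{Tu}; see \cite{FT} for recent progress. Boltje \cite{Bo} derived refinements of this kind from equivalences over $\Z_p$ which induce perfect isometries. Theorem \ref{thm:ramified} does not assume a perfect isometry. Its proof combines Brou\'e's partial isometry attached to a stable equivalence \cite{Br} with the classical argument for exceptional characters \cite{Fe}.

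\begin{rem}
These results fall short of the general conjectures which motivate them. We neither prove nor disprove the refined form of Brou\'e's conjecture or Turull's conjecture. The defect groups in Theorem \ref{thm:nondescent} are non-abelian, and its isomorphism is constructed only in characteristic $p$. Theorem \ref{thm:ramified} makes no assertion about heights or about unramified characters.
\end{rem}

Section \ref{sec:groups} constructs the groups and proves parts (a), (b) and (c) of Theorem \ref{thm:nondescent}. Part (d) is proved in Section \ref{sec:tori}. Section \ref{sec:ramified}, which is independent of these, proves Theorem \ref{thm:ramified} and its corollary.

\section{Symplectic automorphisms of modular group algebras}\label{sec:groups}

In this section and the next, $p$ is odd. Let $\tilde V$ be a free $\Z/p^2\Z$-module of rank $2m$. Suppose that $V=\tilde V/p\tilde V$ carries a non-degenerate alternating form $\langle\ ,\ \rangle$, which we also regard as an $\F_p$-valued form on $\tilde V$. Define a group $P=\tilde V\times\F_p$ by
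\[
(v,a)(w,a')=\bigl(v+w,\ a+a'+\tfrac12\langle v,w\rangle\bigr).
\]
Automorphisms of $\tilde V$ preserving the form act on $P$ and fix $z=(0,1)$.

Lifting a symplectic basis of $V$ to $\tilde V$ gives generators $x_1,y_1,\dots,x_m,y_m,z$ of $P$. Defining relations are
\begin{equation}\label{eq:pres}
x_i^{p^2}=y_i^{p^2}=z^p=1,\qquad x_iy_i=zy_ix_i,
\end{equation}
together with the commutation of all other pairs of generators. In particular, the isomorphism type of $P$ depends only on $m$.

Let $k$ be a field of characteristic $p$. Since $P/\Phi(P)=V$, we may identify $J(kP)/J(kP)^2$ with $V_k=k\otimes V$. The \emph{linear part} of an automorphism of $kP$ is its action on $V_k$. Automorphisms of $P$ have linear parts defined over $\F_p$. The algebra $kP$ has many more.

\begin{lem}\label{lem:sp}
Every element of $\Sp(V_k)$ is the linear part of a $k$-algebra automorphism of $kP$.
\end{lem}

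\begin{proof}
We use a substitution familiar from mutations of quantum tori \cite{FG}. Let $a\in k$, write $x=x_1$ and $y=y_1$, and put $h(X)=1+a(X-1)$. Replace $y$ by $yh(x)$ and keep the other generators fixed. All commutation relations are preserved. Moreover,
\[
(yh(x))^p=y^pN,\qquad N=\prod_{i=0}^{p-1}h(z^ix).
\]
The element $y^p$ is central, and $N$ lies in the commutative algebra $k\langle x,z\rangle$. As $z^p=1$, we have $h(z^ix)^p=1+a^p(x^p-1)$ for each $i$. Hence
\[
(yh(x))^{p^2}=N^p=\bigl(1+a^p(x^p-1)\bigr)^p=1.
\]
Thus \eqref{eq:pres} is preserved, and the substitution defines an endomorphism of $kP$. Its linear part is the transvection
\[
t_v(a):u\longmapsto u+a\langle v,u\rangle v,
\]
where $v$ is the image of $x$ in $V$. This is invertible, so the endomorphism is an automorphism.

Any nonzero $v\in V$ is the first vector of a symplectic basis. We therefore obtain $t_v(a)$ for all $v\in V$ and $a\in k$. If $v,w\in V$ are orthogonal, then $t_{v+w}(a)t_v(-a)t_w(-a)$ is the map
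\[
u\longmapsto u+a\bigl(\langle v,u\rangle w+\langle w,u\rangle v\bigr).
\]
Taking $v$ and $w$ in a fixed symplectic basis, we obtain all long and short root elements of $\Sp(V_k)$. These generate $\Sp(V_k)$.
\end{proof}

\begin{pro}\label{pro:conj}
Let $k$ be finite, let $E$ be a finite $p'$-group, and let $\rho_1,\rho_2:E\to\Aut(P)$ be homomorphisms. Suppose that $g\in\Sp(V_k)$ intertwines the two resulting actions on $V_k$. Then $g$ is the linear part of an automorphism of $kP$ intertwining $\rho_1$ and $\rho_2$. In particular,
\[
k(P\rtimes_{\rho_1}E)\cong k(P\rtimes_{\rho_2}E).
\]
\end{pro}

\begin{proof}
By Lemma \ref{lem:sp}, there is an automorphism $\alpha$ of $kP$ with linear part $g$. Let $R$ be the group of automorphisms of $kP$ with trivial linear part. It acts trivially on every radical layer, so it is a finite $p$-group.

The homomorphisms $\alpha\rho_1\alpha^{-1}$ and $\rho_2$ from $E$ to $\Aut(kP)$ agree modulo $R$. Their graphs are therefore complements to $R$ in the same subgroup of $\Aut(kP)\times E$. By the Schur--Zassenhaus theorem, they are conjugate by some $r\in R$. The automorphism $r\alpha$ has the required properties. Extending it by the identity on $E$ gives the last assertion.
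\end{proof}

We now define the two groups. Let $E=Q_8$. Since $-1$ is a sum of two squares in $\Z_p$, the group $E$ embeds in $\mathrm{SL}_2(\Z_p)$. Let $U=\Z_p^2$ be the corresponding lattice, with its invariant determinant form. Choose a non-square $d\in\Z_p^\times$, and let $W_1$, $W_2$ be the lattice $\Z_p^2$ with the symmetric bilinear forms
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&-d\end{pmatrix},
\]
respectively. The tensor product form on $U\otimes W_i$ is alternating, unimodular and $E$-invariant. Let $P_i$ be the group associated with $\tilde V_i=(U\otimes W_i)/p^2(U\otimes W_i)$, and set
\[
G_i=P_i\rtimes E.
\]
We have $P_1\cong P_2$ and $|P_i|=p^9$. The central involution of $E$ acts as $-1$ on $V_i$. Hence $E$ acts freely on the nonzero vectors of $k\otimes V_i$ and of its dual.

\begin{proof}[Proof of Theorem \ref{thm:nondescent} (a), (b), (c)]
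We have $C_{G_i}(P_i)\le P_i$, so $G_i$ has only one $p$-block. The simple $\F_pG_i$-modules are inflated from $E$, and $\F_pE\cong\F_p^4\times M_2(\F_p)$. This proves (a).

If $f$ is even, then $d$ is a square in $k=\F_{p^f}$. So $k\otimes W_1$ and $k\otimes W_2$ are isometric, and there is an $E$-equivariant isometry $k\otimes V_1\to k\otimes V_2$. Identify $P_1$ with $P_2$ by choosing symplectic bases. Proposition \ref{pro:conj} now gives (c).

For (b), let $\zeta$ be a primitive $p$-th root of unity. Write
\[
\Q G_i=\Q[G_i/\langle z\rangle]\times\Lambda_i,
\]
where $\Lambda_i$ is a $\Q(\zeta)$-algebra in which $z=\zeta$. The group $G_i/\langle z\rangle=\tilde V_i\rtimes E$ does not depend on $i$.

The irreducible characters of $P_i$ on which $z$ acts as $\zeta$ are fully ramified over $Z(P_i)=p\tilde V_i\times\langle z\rangle$. They have degree $p^2$ and are indexed by $\lambda\in\Irr(p\tilde V_i)$. They have values in $\Q(\zeta)$, and they are realisable over this field because $p$-groups of odd order have trivial Schur indices.

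The group $E$ permutes the characters $\lambda\ne1$ freely. Each orbit contributes a factor $M_{8p^2}(\Q(\zeta))$ to $\Lambda_i$. The representation indexed by $\lambda=1$ extends to $G_i$ over $\Q(\zeta)$, since the obstruction in $H^2(E,\Q(\zeta)^\times)$ is annihilated both by its degree $p^2$ and by $|E|=8$. Consequently
\[
\Lambda_i\cong M_{8p^2}(\Q(\zeta))^{(p^4-1)/8}\times M_{p^2}(\Q(\zeta)E)
\]
for both values of $i$.
\end{proof}

\section{Tori of outer automorphisms}\label{sec:tori}

Let $k=\bar\F_p$. Algebraic groups are taken to be reduced, and a superscript $0$ denotes the identity component. We use the following theorem of Rouquier.

\begin{thm}[{\cite[Section 4]{Ro}}]\label{thm:rouquier}
Let $A$ and $B$ be indecomposable, non-simple, finite-dimensional self-injective $k$-algebras. Let $M$ be an $(A,B)$-bimodule inducing a stable equivalence of Morita type. There is an isomorphism $\Out^0(A)\to\Out^0(B)$, $\alpha\mapsto\beta$, such that $A_\alpha\otimes_AM\cong M\otimes_BB_\beta$ in the stable category of bimodules.
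\end{thm}

The last condition determines $\beta$, because the bimodules $B_\beta$ are indecomposable and non-projective. So if $A$, $B$ and $M$ are defined over $\F_q$, then the isomorphism commutes with the Frobenius maps. The order of the finite group $\Out^0(A)(\F_q)$ is therefore an invariant of stable equivalences of Morita type over $\F_q$. We shall compute its $p'$-part for our two algebras.

Fix $i\in\{1,2\}$. Write $P=P_i$ and $A=kG_i$, and from now on write $V$ and $W$ for $k\otimes V_i$ and $k\otimes W_i$. Then
\[
A=kE\oplus J(A),\qquad J(A)/J(A)^2=V\otimes kE,\qquad \End_{kE}(V)=\End_k(W).
\]
Let $\bA$ be the group of automorphisms of $A$ which fix $kE$ elementwise, and let $\bL$ be its image in $\GL(V\otimes kE)$. The kernel of $\bA\to\bL$ is unipotent.

Conjugation by the units of $Z(kE)$ defines a torus $\bZ\le\bL$. The group $\GL(W)$ acts on $V\otimes kE$ through the first factor, and this action commutes with $\bZ$. All these groups are defined over $\F_p$.

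\begin{lem}\label{lem:skew}
Let $\bH\le\GL(V\otimes kE)$ be the group of graded automorphisms of the skew group algebra $S(V)\rtimes E$ which fix $kE$ elementwise. Then $\bH^0=\bZ\cdot\GL(W)$, and $\bZ\cap\GL(W)$ is finite.
\end{lem}

\begin{proof}
Both $\bZ$ and $\GL(W)$ lie in $\bH^0$. An element of the Lie algebra of $\bH$ is a derivation $\delta$ of degree zero vanishing on $kE$. Write $\delta(v)=\sum_{g\in E}\delta_g(v)g$, with $\delta_g\in\End_k(V)$. Applying $\delta$ to $vw=wv$ gives
\[
\delta_g(v)(gw-w)=\delta_g(w)(gv-v)\quad\text{in }S^2(V).
\]
For $g\ne1$, the map $g-1$ is invertible on $V$. Unique factorisation in $S(V)$, applied with $v$ and $w$ linearly independent, shows that $\delta_g=c_g(g-1)$ for a scalar $c_g$.

Since $\delta$ commutes with conjugation by $E$, the function $g\mapsto c_g$ is constant on each of the four non-identity conjugacy classes, and $\delta_1\in\End_k(W)$. Thus $\dim\bH\le8$.

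Conversely, the same formula shows that the homomorphism
\[
\bigl(Z(kE)^\times/k^\times\bigr)\times\GL(W)\longrightarrow\bH^0
\]
has injective differential. Its source is connected of dimension $8$. Hence it is surjective with finite kernel.
\end{proof}

Denote by $\GO(W)$ the group of similitudes of $W$. Since $\dim W=2$, the groups $\SO(W)$ and $\GO(W)^0$ are tori, of dimensions one and two.

\begin{lem}\label{lem:torus}
Set $\bT=(\bL\cap\GL(W))^0$. Then $\bL^0=\bZ\cdot\bT$, and
\[
\SO(W)\le\bT\le\GO(W)^0.
\]
\end{lem}

\begin{proof}
Let $\mathcal U$ be the graded algebra generated by $V$ in degree one and a central element $t$ of degree two, with relations $vw-wv=\langle v,w\rangle t$. Let $v_1,\dots,v_4$ be the basis of $V$ given by the generators of $P$ in \eqref{eq:pres}. Sending $t$ to the class of $z-1$ gives a surjection
\[
\mathcal U/(t^p,v_1^{p^2},\dots,v_4^{p^2})\longrightarrow\mathrm{gr}(kP),
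\]
where the grading is associated with the radical filtration. The left side has dimension at most $p^9$, so this is an isomorphism.

In particular, $\mathrm{gr}(A)$ agrees with $\mathcal U\rtimes E$ in degrees at most three. The latter algebra is generated over $kE$ in degree one, with relations in degrees at most three. Every element of $\bL$ therefore extends to a graded automorphism of $\mathcal U\rtimes E$.

We claim that the degree two part of the centre of $\mathcal U\rtimes E$ is $kt$. Let $\sum_gu_gg$ be central of degree two. Then $u_g\,g(v)=vu_g$ for all $v\in V$ and $g\in E$. For $g\neq1$, reduction modulo $t$ gives $u_g\in kt$, since $S(V)$ is a domain. The same equation then gives $u_g=0$. Finally, $u_1$ commutes with $V$. Taking commutators with elements of $V$ gives $t$ times the partial derivatives of the image of $u_1$ in $S^2(V)$. As $p$ is odd, this image is zero. The claim follows.

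Thus every element of $\bL$ multiplies $t$ by a scalar, and so induces an automorphism of $S(V)\rtimes E$. Lemma \ref{lem:skew} and the inclusion $\bZ\le\bL$ give $\bL^0=\bZ\cdot\bT$.

If $\gamma\in\bL\cap\GL(W)$ multiplies $t$ by $\mu$, then $\langle\gamma v,\gamma w\rangle=\mu\langle v,w\rangle$ for all $v,w\in V$. Hence $\gamma\in\GO(W)$.

For the remaining inclusion, an element of $\SO(W)$ is defined over a finite field, is symplectic on $V$, and commutes with $E$. By Proposition \ref{pro:conj} with $\rho_1=\rho_2$, it lifts to an $E$-equivariant automorphism of $kP$. It therefore lies in $\bL$. Since $\SO(W)$ is connected, it is contained in $\bT$.
\end{proof}

\begin{pro}\label{pro:order}
The group $\Out^0(A)$ is solvable, and its maximal tori have dimension $\dim\bT$. For any power $q$ of $p$,
\[
|\Out^0(A)(\F_q)|_{p'}=|\bT(\F_q)|.
\]
\end{pro}

\begin{proof}
By the Wedderburn--Malcev and Skolem--Noether theorems, an automorphism of $A$ fixing all isomorphism classes of simple modules is the product of an inner automorphism and an element of $\bA$. Hence $\bA^0$ maps onto $\Out^0(A)$.

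An inner automorphism in $\bA$ is conjugation by a unit whose image in $A/J(A)=kE$ is central. Its image in $\bL$ therefore lies in $\bZ$. We obtain a surjective homomorphism
\[
\Out^0(A)\longrightarrow\bL^0/\bZ
\]
commuting with Frobenius. An element of $\bA^0$ with image in $\bZ$ is the product of an inner automorphism and an automorphism acting trivially on $\mathrm{gr}(A)$. So the kernel is unipotent.

By Lemmas \ref{lem:skew} and \ref{lem:torus}, the torus $\bL^0/\bZ$ is isogenous to $\bT$ over $\F_p$. Tori which are isogenous over a finite field have the same number of rational points. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondescent} (d)]
Let $q=p^f$ with $f$ odd, and let $\bT_i$ be the torus attached to $G_i$. By part (c), we have $kG_1\cong kG_2$. Proposition \ref{pro:order} shows that $\bT_1$ and $\bT_2$ have the same dimension $r$. By Lemma \ref{lem:torus}, either $r=1$ and both are the special orthogonal groups, or $r=2$ and both are the identity components of the similitude groups.

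Over $\F_q$, the form on $W_1$ is hyperbolic and the form on $W_2$ is anisotropic. Hence
\[
|\bT_1(\F_q)|=(q-1)^r,\qquad |\bT_2(\F_q)|=(q+1)(q-1)^{r-1}.
\]
These numbers differ. By Proposition \ref{pro:order} and the remark following Theorem \ref{thm:rouquier}, there is no stable equivalence of Morita type between $\F_qG_1$ and $\F_qG_2$. Derived equivalent symmetric algebras are stably equivalent of Morita type \cite{Ri}, which gives the last assertion.
\end{proof}

\section{On ramified characters}\label{sec:ramified}

In this section $p$ is arbitrary, and $K$, $\CO$, $I$ are as in the introduction. Set $\Gamma=\Gal(\bar K/K)$.

For $A=\CO Gb$, give $\Z\Irr(\bar KA)$ the usual scalar product. For an $I$-orbit $\Omega$ in $\Irr(\bar KA)$, let $L_\Omega$ be the lattice spanned by the differences $\chi-\chi'$, with $\chi,\chi'\in\Omega$. Set
\[
L(A)=\bigoplus_\Omega L_\Omega.
\]
This is the kernel of averaging over $I$. Each $L_\Omega$ is a root lattice of type $\mathsf A_{|\Omega|-1}$, and it is nonzero precisely when the characters in $\Omega$ are ramified.

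\begin{lem}\label{lem:isometry}
Let $M$ be a virtual stable equivalence between $A=\CO Gb$ and $B=\CO Hc$. The map $\Phi$ on characters induced by $M^\vee\cdot_A-$ restricts to a $\Gamma$-equivariant isometry from $L(A)$ onto $L(B)$.
\end{lem}

\begin{proof}
The adjoint $\Phi'$ of $\Phi$ is induced by $M\cdot_B-$. Both maps commute with $\Gamma$, because $M$ is defined over $\CO$. They therefore restrict to maps between $L(A)$ and $L(B)$.

Choose a finite unramified extension $\CO'$ of $\CO$ whose residue field is a splitting field for $G$. Over $\CO'$, a projective $(A,A)$-bimodule is a direct sum of bimodules $X\otimes_{\CO'}Y^\vee$, with $X$ and $Y$ projective left modules. The character of $Y$ is fixed by $I$, so it is orthogonal to $L(A)$. Thus projective bimodules annihilate $L(A)$, and $\Phi'\Phi$ is the identity on $L(A)$. In the same way, $\Phi\Phi'$ is the identity on $L(B)$.
\end{proof}

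\begin{proof}[Proof of Theorem \ref{thm:ramified}]
The vectors of norm two in $L(A)$ form a root system. Its irreducible components correspond to the $I$-orbits of ramified characters. By Lemma \ref{lem:isometry}, there is a bijection $\Omega\mapsto\Omega^*$ between these orbits for $A$ and for $B$, such that $\Phi(L_\Omega)=L_{\Omega^*}$.

An isometry between root lattices of type $\mathsf A$ is, up to sign, a permutation of coordinates. So there are a sign $\epsilon_\Omega$ and a bijection $\chi\mapsto\chi^*$ from $\Omega$ to $\Omega^*$ with
\begin{equation}\label{eq:roots}
\Phi(\chi-\eta)=\epsilon_\Omega(\chi^*-\eta^*)\qquad(\chi,\eta\in\Omega).
\end{equation}
For $|\Omega|\ge3$, the sign and the bijection are unique. For $|\Omega|=2$, we make them unique by requiring $\epsilon_\Omega=1$.

The group $I$ is normal in $\Gamma$, and $\Phi$ commutes with $\Gamma$. By uniqueness, the resulting bijection on all ramified characters commutes with $\Gamma$. In particular, $\chi$ and $\chi^*$ have the same stabiliser, so $K(\chi)=K(\chi^*)$.

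It remains to compare the Hasse invariants. Choose $\eta\ne\chi$ in the $I$-orbit of $\chi$. The field $F=K(\chi)$ is abelian over $K$, so $K(\eta)=F$. Also $\inv(\eta)=\inv(\chi)$, since both characters belong to the same simple factor of $KG$. Put
\[
a=\langle\Phi(\chi),\chi^*\rangle,\qquad
a'=\langle\Phi(\eta),\chi^*\rangle,\qquad
\beta=\inv(\chi)-\inv(\chi^*).
\]
The pairs $(\chi,\chi^*)$ and $(\eta,\chi^*)$ determine simple factors of $KA\otimes_K(KB)^{\mathrm{op}}$. Each has centre $F$ and Hasse invariant $\beta$. The integers $a$ and $a'$ are the multiplicities of the corresponding absolutely simple bimodules in $\bar KM$.

Since $KM$ is a virtual bimodule over $K$, both multiplicities are divisible by the Schur index of these factors, which is the order of $\beta$. But $a-a'=\pm1$ by \eqref{eq:roots}. Hence $\beta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:embedded}]
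Let $\CO=\Z_p$, and regard $M=\CO G$ as an $(\CO G,\CO H)$-bimodule. For $g\notin H$, the group $H\cap gHg^{-1}$ has order prime to $p$. The decomposition of $G$ into double cosets therefore shows that $M^\vee\otimes_{\CO G}M$ is the direct sum of $\CO H$ and a projective bimodule.

The index $|G:H|$ is prime to $p$, so $\CO[G/H]=\CO\oplus X$ for some module $X$. The restriction of $X$ to $H$ is projective, and hence $X$ is projective. Inducing from the diagonal subgroup of $G\times G$ shows that $M\otimes_{\CO H}M^\vee$ is the direct sum of $\CO G$ and a projective bimodule. Theorem \ref{thm:ramified} now applies with $b=1$ and $c=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} R. Boltje, \emph{The Brou\'e invariant of a $p$-permutation equivalence}, Ann. Represent. Theory \textbf{1} (2024), 517--537.
\bibitem{Br} M. Brou\'e, \emph{Equivalences of blocks of group algebras}, in: Finite-dimensional algebras and related topics, Kluwer, 1994, 1--26.
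\bibitem{FT} A. Farmar and J. Taylor, \emph{Turull's conjecture for finite reductive groups at the defining prime}, arXiv:2612.50665.
\bibitem{Fe} W. Feit, \emph{Characters of finite groups}, Benjamin, 1967.
\bibitem{FG} V. V. Fock and A. B. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 865--930.
\bibitem{GMR} D. Garc\'ia-Lucas, L. Margolis and \'A. del R\'io, \emph{Non-isomorphic $2$-groups with isomorphic modular group algebras}, J. Reine Angew. Math. \textbf{783} (2022), 269--274.
\bibitem{GR} D. Garc\'ia-Lucas and \'A. del R\'io, \emph{A reduction theorem for the isomorphism problem of group algebras over fields}, J. Pure Appl. Algebra \textbf{228} (2024).
\bibitem{KL} R. Kessar and M. Linckelmann, \emph{Descent of equivalences and character bijections}, arXiv preprint, 2017.
\bibitem{Ri} J. Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. \textbf{43} (1991), 37--48.
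\bibitem{Ro} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu \textbf{10} (2011), 713--751.
\bibitem{Tu} A. Turull, \emph{Strengthening the McKay conjecture to include local fields and local Schur indices}, J. Algebra \textbf{319} (2008), 4853--4868.
\end{thebibliography}
\end{document}
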